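\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\F{{\mathcal F}}
\def\H{{\mathcal H}}
\def\B{{\mathcal B}}
\def\Z{{\mathcal Z}}
\def\X{{\mathfrak X}}
\def\Y{{\mathcal Y}}
\def\A{{\mathcal A}}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\def\1{{\bf 1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\renewcommand{\bar}{\overline}

\begin{document}

\title{\Large\bf Sharp functional central limit theorem for Brownian particles in domains with Robin boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
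We study the density fluctuations of independent reflected diffusions killed at the boundary of a bounded Lipschitz domain in $\R^d$. Chen and Fan proved a functional central limit theorem in the Hilbert space $\H_{-\alpha}$ for $\alpha>d+2$. We show that it holds if and only if $\alpha>d/2$, and we settle the endpoint. For a non-increasing weight on the modes, the theorem holds exactly when the weight is summable. For bounded initial densities it holds in every separable Banach space of distributions that compactly contains $B^{-d/2}_{2,\infty}$, and it fails in that Besov space. The coefficients need only be measurable, the initial law may be singular, and the boundary killing may be replaced by arbitrary lifetimes. We also find the exact modulus of continuity of the limit, and a necessary and sufficient condition for convergence on the whole time axis.
\end{abstract}

\tableofcontents

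\section{Introduction}

The aim of this paper is to determine the spaces in which the fluctuations of a system of reflected diffusions, killed at the boundary, converge as processes. The system was introduced by Chen and Fan \cite{CF} as a linear counterpart of their model \cite{CFa} of two species that annihilate along an interface. They obtained convergence in a space of distributions of order $-\alpha$ for $\alpha>d+2$, and observed that the fluctuation field belongs to that space as soon as $\alpha>d/2$. We close this gap. Our assumptions on the model are the following.

\begin{assumption}\label{A:geo}
$D\subset\R^d$, $d\ge1$, is a bounded Lipschitz domain, $\rho\in C(\bar D)$ is strictly positive, and ${\bf a}$ is a measurable, symmetric, bounded and uniformly elliptic matrix-valued function on $D$.
\end{assumption}

Put $m(dx):=\rho(x)dx$. The form $\frac12\int_D{\bf a}\nabla f\cdot\nabla g\,dm$ on $W^{1,2}(D)$ defines a conservative $m$-symmetric diffusion $X$ on $\bar D$, which we call the {\bf reflected diffusion}. Its generator is $\A=\frac1{2\rho}\nabla\cdot(\rho{\bf a}\nabla)$. Let $\sigma$ be the surface measure of $\partial D$, and let $L$ be the boundary local time, normalized to have Revuz measure $\nu:=\rho\,\sigma$.

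\begin{assumption}[Killing]\label{A:kill}
$q\ge0$ is a bounded Borel function on $[0,\infty)\times\bar D$, continuous in the space variable. Either $L^N=L$ for all $N$ (killing by local time), or
\[
L^N_t=\eps_N^{-1}\int_0^t\1_{\{{\rm dist}(X_s,\partial D)<\eps_N\}}\,ds\quad\text{with }\eps_N\to0
\]
(killing in a strip).
\end{assumption}

For each $N$, let $X_1,\dots,X_N$ be independent reflected diffusions, with corresponding functionals $L_i^N$, and let $R_1,\dots,R_N$ be independent standard exponential variables, independent of the paths. The $i$-th particle dies at time
\[
\zeta_i:=\inf\Big\{t\ge0:\ \int_0^tq(s,X_i(s))\,dL^N_i(s)\ge R_i\Big\}.
\]
The constant factors that appear in the corresponding definitions in \cite{CF} are absorbed into $q$. The empirical measure and the {\bf fluctuation process} are
\begin{equation}\label{E:Y}
\X^N_t:=\frac1N\sum_{i=1}^N\delta_{X_i(t)}\1_{\{t<\zeta_i\}},\qquad \Y^N_t:=\sqrt N\,\big(\X^N_t-\E\X^N_t\big).
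\end{equation}

\begin{assumption}[Initial positions]\label{A:init}
The average $\mu_0^N$ of the laws of $X_1(0),\dots,X_N(0)$ converges weakly to a probability measure $\mu_0$, and for all $f,g\in C(\bar D)$ the limit
\[
\Gamma(f,g):=\lim_{N\to\infty}\frac1N\sum_{i=1}^N\Cov\big(f(X_i(0)),g(X_i(0))\big)
\]
exists.
\end{assumption}

This covers i.i.d.\ positions with any law $\mu_0$. It also covers deterministic positions whose empirical measure converges, in which case $\Gamma=0$. The evolution operators of the Robin problem are
\begin{equation}\label{E:Q}
Q_{s,t}f(x):=\E_x\Big[f(X_{t-s})\exp\Big(-\int_0^{t-s}q(s+r,X_r)\,dL_r\Big)\Big],\qquad 0\le s\le t .
\end{equation}
The hydrodynamic limit $\mu_t$ is given by $\<\mu_t,f\>:=\<\mu_0,Q_{0,t}f\>$. Its mass $F(t):=\<\mu_t,1\>$ is continuous, positive and non-increasing.

\subsection{Main results}

We measure regularity with either of two systems of test functions $(\phi_k)_{k\ge1}$.
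\begin{itemize}
\item[(S)] An orthonormal basis of $L^2(m)$ with $\A\phi_k=-\lambda_k\phi_k$ and $0=\lambda_1<\lambda_2\le\cdots$.
\item[(T)] The real trigonometric basis of an open cube containing $\bar D$. It is ordered by increasing frequency, with each cosine followed by the matching sine.
\end{itemize}
A distribution $\mu$ is identified with the sequence $(\mu(\phi_k))_{k\ge1}$. For a positive non-increasing sequence $w=(w_k)$, let $\H(w)$ and $\B$ be the spaces of sequences with finite norms
\[
|\mu|_w^2:=\sum_{k\ge1}w_k\,\mu(\phi_k)^2\qquad\text{and}\qquad \|\mu\|_\B^2:=\sup_{n\ge1}\frac1n\sum_{k\le n}\mu(\phi_k)^2 .
\]
With (S) and $w_k=(1+\lambda_k)^{-\alpha}\asymp k^{-2\alpha/d}$, we get the space $\H_{-\alpha}$ of \cite{CF}, whose norm is written $|\cdot|_{-\alpha}$. In that case $\B$ is the Besov space $B^{-d/2}_{2,\infty}$ associated with $\A$. With (T) and $w_k=k^{-2\alpha/d}$, the two norms are equivalent, on distributions supported in $\bar D$, to those of the classical spaces $H^{-\alpha}(\R^d)$ and $B^{-d/2}_{2,\infty}(\R^d)$.

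Let $\Y$ be the centered Gaussian field such that, for $s\le t$ and $f,g\in C(\bar D)$,
\begin{equation}\label{E:cov}
\E[\Y_s(f)\Y_t(g)]=\Gamma(Q_{0,s}f,Q_{0,t}g)+\big\<\mu_0,\ Q_{0,s}(f\,Q_{s,t}g)-Q_{0,s}f\;Q_{0,t}g\big\>.
\end{equation}
In the next four theorems, Assumptions \ref{A:geo}--\ref{A:init} are in force.

\begin{thm}[Sharp functional central limit theorem]\label{T:main}
Let $w$ be positive and non-increasing, and let $T>0$.
\begin{enumerate}
\item[(i)] If $\sum_kw_k<\infty$, then $\Y$ has a version which is a continuous $\H(w)$-valued Markov process, and $\Y^N$ converges in law to $\Y$ in $D([0,T],\H(w))$.
\item[(ii)] If $\sum_kw_k=\infty$, then for every $t>0$ we have $|\Y_t|_w=\infty$ a.s., and $|\Y^N_t|_w\to\infty$ in probability.
\end{enumerate}
In particular, $\Y^N$ converges in $D([0,T],\H_{-\alpha})$, or in $D([0,T],H^{-\alpha}(\R^d))$, if and only if $\alpha>d/2$.
\end{thm}

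Call a separable Banach space $\Z$ of sequences {\bf admissible} if its coordinate maps are continuous and $\B$ is compactly embedded in $\Z$.

\begin{thm}[The critical space]\label{T:crit}
Let $J=[t_0,T]$ with $0\le t_0<T$. If $t_0=0$, assume that $\mu^N_0\le\kappa m$ for some constant $\kappa$ and all $N$. Then:
\begin{enumerate}
\item[(i)] $\sup_N\E\big[\sup_{t\in J}\|\Y^N_t\|_\B^2\big]<\infty$;
\item[(ii)] $\Y^N$ converges in law to $\Y$ in $D(J,\Z)$ for every admissible $\Z$, and $\Y$ is continuous in $\Z$;
\item[(iii)] for every $t>0$, the sequence $(\Y^N_t)_N$ is not tight in $\B$.
\end{enumerate}
\end{thm}

\begin{thm}[Modulus of continuity]\label{T:mod}
Let $J$ be as in Theorem \ref{T:crit} and let $\alpha>d/2$. Put
\[
\omega_\alpha(h):=\begin{cases}h^{(2\alpha-d)/4},& \alpha<d/2+1,\\[2pt] \sqrt{h\log(1/h)},&\alpha\ge d/2+1.\end{cases}
\]
There are constants $0<c\le C<\infty$ such that, almost surely, for all sufficiently small $h>0$,
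\[
c\,\omega_\alpha(h)\le\sup_{s,t\in J,\ |t-s|\le h}|\Y_t-\Y_s|_{-\alpha}\le C\,\omega_\alpha(h).
\]
\end{thm}

\begin{thm}[Unbounded time]\label{T:inf}
Suppose that the killing is by local time, that the initial positions are i.i.d.\ with law $\mu_0$, and that $\sum_kw_k<\infty$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\lim_{T\to\infty}\limsup_{N\to\infty}\P\big(\sup_{t\ge T}|\Y^N_t|_w>\eta\big)=0$ for every $\eta>0$;
\item[(b)] $F(t)\log t\to0$ as $t\to\infty$.
\end{enumerate}
When they hold, $\Y^N$ converges in law to $\Y$ in $D([0,\infty],\H(w))$, where $\Y^N_\infty=\Y_\infty=0$.
\end{thm}

The form of the killing plays almost no role in the first two theorems. We derive them from the following result.

\begin{thm}[Arbitrary lifetimes]\label{T:gen}
Let Assumption \ref{A:geo} hold. For each $N$, let $(X_i,\zeta_i)_{i\le N}$ be independent pairs, where $X_i$ is a reflected diffusion with any initial law and $\zeta_i$ is any random variable in $[0,\infty]$. Define $\Y^N$ by \eqref{E:Y}. Suppose that
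\begin{enumerate}
\item[(H1)] $\E[\Y^N_s(\phi_j)\Y^N_t(\phi_k)]$ converges for all $s,t,j,k$;
\item[(H2)] $F_N(t):=N^{-1}\sum_i\P(\zeta_i>t)$ converges locally uniformly to a function $F$.
\end{enumerate}
Let $\Y$ be the centered Gaussian process with the limiting covariance. Then Theorems \ref{T:main} and \ref{T:crit} remain true, with three changes: $\Y$ need not be Markov; $\Y$ is r.c.l.l., and is continuous when $F$ is continuous; and Theorems \ref{T:main}(ii) and \ref{T:crit}(iii) are asserted for those $t>0$ with $F(t)>0$.
\end{thm}

\begin{remark}\label{R:main}
\begin{description}
\item{(i)} Theorem 1.5 of \cite{CF} requires $\alpha>d+2$ (for cubes, $\alpha>d/2+2$), coefficients in $W^{1,2}(D)$, and i.i.d.\ initial positions with a continuous density. It gives H\"older continuity of every order below $1/2$. Under those hypotheses, uniqueness of limits shows that $\Y$ is the generalized Ornstein--Uhlenbeck process constructed there.

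\item{(ii)} If the pairs $(X_i,\zeta_i)$ are i.i.d.\ with a law independent of $N$, then (H1) and (H2) are automatic. Thus Theorem \ref{T:gen} covers absorption on any part of the boundary, and even lifetimes that are not stopping times. Independence between particles is essential to our proof, and we make no claim about the interacting model of \cite{CFa}.

\item{(iii)} The monotonicity of $w$ cannot be dropped. Take (S), $q=0$, and i.i.d.\ initial positions with law $m/m(D)$. For $k\ge2$, $\Y(\phi_k)$ is a stationary Ornstein--Uhlenbeck process with variance $1/m(D)$ and rate $\lambda_k\to\infty$. So there are $k_1<k_2<\cdots$ with $\P(\sup_{t\le T}|\Y_t(\phi_{k_j})|\le2^j)\le2^{-j}$. Put $w_{k_j}=2^{-j}$, and $w_k=2^{-k}$ for all other $k$. Then $w$ is summable, but $\sup_{t\le T}|\Y_t|_w=\infty$ a.s.\qed
\end{description}
\end{remark}

Fluctuation limits for independent Brownian particles were studied by It\^o \cite{Ito}. Reflected diffusions were treated by Sznitman \cite{Sz}, and the Hilbert space approach was developed by Kotelenez \cite{Ko} and by Fernandez and M\'el\'eard \cite{FM}. The closest works to ours are \cite{CF} and its sequel \cite{CFb} on annihilating particles.

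Results that use the martingale decomposition of $\Y^N$ typically lose derivatives when a supremum over time is taken. For interacting particles on the torus, without killing, Wang, Zhao and Zhu \cite{WZZ} prove convergence in $L^2([0,T],H^{-\alpha})\cap C([0,T],H^{-\alpha-2})$ for $\alpha>d/2$, and show that the limit itself has the better regularity. Shkolnikov and Yeung \cite{SY} treat non-exchangeable systems in $C([0,T],H^{-k})$ with $k\ge\lfloor d/2\rfloor+3$.

At a fixed time the threshold $d/2$ is classical; see Nickl \cite{Ni} for empirical processes on Besov classes and Veraar \cite{Ve} for the critical Besov regularity of white noise. Adding a time parameter can destroy an empirical central limit theorem, as Kuelbs, Kurtz and Zinn \cite{KKZ} showed. For stationary $\ell^2$-valued Ornstein--Uhlenbeck processes with independent coordinates, continuity criteria are given in \cite{IMMTZ} and moduli of continuity in \cite{CC}. Theorem \ref{T:mod} is a non-stationary analogue of the latter.

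\subsection{Outline of proof}

We do not use the Langevin equation. The argument has five steps.
\begin{enumerate}
\item[] Step 1: After symmetrization, the killing can be removed at the cost of a factor $2$; see Lemma \ref{L:kill}.
\item[] Step 2: The first $n$ modes satisfy $\E\sup_{t\le T}\sum_{k\le n}\Y^N_t(\phi_k)^2\le C_Tn$, uniformly in $N$; see Theorem \ref{T:max}.
\item[] Step 3: This reduces convergence to finitely many modes and times; see Subsection \ref{S:conv}.
\item[] Step 4: Lower bounds on variances give sharpness; see Subsection \ref{S:sharp}.
\item[] Step 5: For the Robin model, we identify the limit and study its paths; see Subsections \ref{S:char}--\ref{S:inf}.
\end{enumerate}

Step 1 adapts the familiar treatment of empirical distribution functions, in which one orders the sample and applies L\'evy's inequality. The main point is Step 2. Chaining alone loses a power of $n$, which would be harmless for $\alpha>d/2$ but not at the endpoint. We use instead that, at a fixed time, the off-diagonal part of the squared norm is much smaller than the diagonal part. Iterating the Hoffmann-J{\o}rgensen inequality magnifies this gain until it pays for a union bound over time.

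\section{Functional analytic framework}

{\bf Conventions and notations.} We write $\|\cdot\|$ for the supremum norm on $\bar D$, $\|\cdot\|_\rho$ for the norm of $L^2(m)$, and $|\cdot|$ for the Euclidean norm. The map $\Pi_n$ keeps the first $n$ coordinates of a sequence and sets the others to zero. We put $\Phi_n(x):=(\phi_1(x),\dots,\phi_n(x))$, which we identify with $\Pi_n\delta_x$. The constants $c,C>0$ may change from line to line. They may depend on $D,{\bf a},\rho$ and the system $(\phi_k)$, and from Subsection \ref{S:conv} on also on the other fixed data. They never depend on $N$.

\subsection{Neumann heat kernel}

We recall standard facts from \cite{BH,GSC,St}. The process $X$ is a Feller process with semigroup $P_t$, and it has a continuous symmetric density $p(t,x,y)$ with respect to $m$. There is $\beta\in(0,1/2]$ such that, for $t\le1$ and $x,y,z\in\bar D$,
\begin{gather}
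c\,t^{-d/2}e^{-C|x-y|^2/t}\le p(t,x,y)\le C\,t^{-d/2}e^{-c|x-y|^2/t},\label{E:gauss}\\
|p(t,x,z)-p(t,y,z)|\le C\,t^{-d/2}\big(|x-y|/\sqrt t\big)^{2\beta}.\label{E:holder}
\end{gather}
Consequently, for all $s,t>0$ and any initial law,
\begin{equation}\label{E:basic}
p(t,x,y)\le C(t\wedge1)^{-d/2},\qquad \E|X_t-X_s|^4\le C|t-s|^2 .
\end{equation}

Let $\nu_N$ be the Revuz measure of $L^N$. It is either $\nu$, or $\eps_N^{-1}m$ restricted to the strip. By \cite[Lemma 3.1, (2.2) and (2.3)]{CF}, which use only \eqref{E:gauss} and the Lipschitz property of $\partial D$,
\begin{equation}\label{E:kato}
\nu_N\to\nu\ \text{ weakly},\qquad \sup_{N,x}\int p(t,x,y)\,(\nu_N+\nu)(dy)\le C(t\wedge1)^{-1/2}.
\end{equation}
Thus $L$ is an additive functional in the strict sense \cite[Section 5.1]{FOT}, and for every $x$ and Borel $g\ge0$,
\begin{equation}\label{E:revuz}
\E_x\int_0^tg(r,X_r)\,dL_r=\int_0^t\!\int p(r,x,y)g(r,y)\,\nu(dy)\,dr .
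\end{equation}
The same identity holds for $L^N$ and $\nu_N$.

\subsection{Estimates for the test functions}

\begin{lem}\label{L:phi}
For either system, the span of $(\phi_k)$ is dense in $C(\bar D)$, and there are constants $c_0,C_0>0$ such that, for all $n\ge1$ and $x,y\in\bar D$,
\begin{gather}
\sum_k\Big(\int f\phi_k\,dm\Big)^2\le C_0\|f\|_\rho^2,\qquad \Big\|\sum_{k\le n}a_k\phi_k\Big\|_\rho^2\le C_0\sum_{k\le n}a_k^2,\label{E:bessel}\\
c_0n\le|\Phi_n(x)|^2\le C_0n,\label{E:size}\\
|\Phi_n(x)-\Phi_n(y)|^2\le C_0n\,\big(n^{1/d}|x-y|\big)^{2\beta}.\label{E:inc}
\end{gather}
Moreover, $1+\lambda_k\asymp k^{2/d}$.
\end{lem}

\begin{proof}
For (T), use orthonormality on the cube, the identity $\cos^2+\sin^2=1$, and the fact that the $k$-th frequency is $O(k^{1/d})$. Density follows from the Stone--Weierstrass theorem.

For (S), the bounds \eqref{E:bessel} are clear. We have $p(t,x,y)=\sum_ke^{-\lambda_kt}\phi_k(x)\phi_k(y)$. Put $\Lambda(\lambda,x):=\sum_{\lambda_k\le\lambda}\phi_k(x)^2$. For $\lambda\ge1$,
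\[
\Lambda(\lambda,x)\le e\,p(1/\lambda,x,x)\le C\lambda^{d/2}.
\]
For $t=K/\lambda\le1$ we have $p(t,x,x)\le\Lambda(\lambda,x)+e^{-K/2}p(t/2,x,x)$. Taking $K$ large and fixed, \eqref{E:gauss} gives $\Lambda(\lambda,x)\ge c\lambda^{d/2}$ for $\lambda\ge K$. Since $\phi_1$ is a nonzero constant, this extends to $\lambda\ge1$. Integrating in $x$, the number of eigenvalues up to $\lambda$ is comparable to $\lambda^{d/2}$. Hence $1+\lambda_k\asymp k^{2/d}$, and \eqref{E:size} follows.

With $t=1/(1+\lambda_n)$, the left side of \eqref{E:inc} is at most $e\,[p(t,x,x)-2p(t,x,y)+p(t,y,y)]$, so \eqref{E:inc} follows from \eqref{E:holder}. Finally, for $f\in C(\bar D)$ the eigenfunction series of $P_tf$ converges uniformly, and $P_tf\to f$ uniformly as $t\to0$.
\end{proof}

\subsection{Admissible spaces}

Suppose $\sum_kw_k<\infty$. Since $w_k=\sum_{n\ge k}(w_n-w_{n+1})$, we have for $K\ge0$
\begin{equation}\label{E:abel}
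|(I-\Pi_K)\mu|_w^2\le\sum_{n>K}(w_n-w_{n+1})\,|\Pi_n\mu|^2,\qquad \sum_{n\ge1}n(w_n-w_{n+1})=\sum_kw_k .
\end{equation}
In particular $\H(w)$ is admissible.

\begin{lem}\label{L:adm}
If $\Z$ is admissible, then the norm of $I-\Pi_K:\B\to\Z$ tends to $0$ as $K\to\infty$.
\end{lem}

\begin{proof}
Let $\|\mu_j\|_\B\le1$ and $K_j\to\infty$. The vectors $(I-\Pi_{K_j})\mu_j$ lie in the unit ball of $\B$, so they form a relatively compact set in $\Z$. They tend to $0$ coordinatewise, and hence in $\Z$.
\end{proof}

By \eqref{E:size}, $\|\Y^N_t\|_\B\le2\sqrt{C_0N}$. The coordinates of $\Y^N$ are r.c.l.l., so Lemma \ref{L:adm} shows that $\Y^N$ has r.c.l.l.\ paths in every admissible space.

\section{Preliminaries}

\subsection{Sums of independent random vectors}

Throughout, $\xi_1,\xi_2,\dots$ are independent uniform random signs, independent of the particles. We use the following standard inequalities. The first four are in \cite[Lemma 6.3, Propositions 2.3 and 6.7, Theorem 4.7]{LT}. In them, $\eta_i$ are independent random vectors in a Banach space, $\Sigma_k=\eta_1+\dots+\eta_k$, and $1\le p<\infty$.
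\begin{itemize}
\item {\it Symmetrization:} $\E\|\Sigma_N-\E\Sigma_N\|^p\le2^p\,\E\|\sum_i\xi_i\eta_i\|^p$.
\item {\it L\'evy:} if the $\eta_i$ are symmetric, then $\P(\max_k\|\Sigma_k\|>y)\le2\P(\|\Sigma_N\|>y)$.
\item {\it Hoffmann-J{\o}rgensen:} if the $\eta_i$ are symmetric and $\|\eta_i\|\le b$, then
\begin{equation}\label{E:HJ}
4\P(\|\Sigma_N\|>3y)\le\big(4\P(\|\Sigma_N\|>y)\big)^2\qquad\text{for }y\ge b .
\end{equation}
\item {\it Khintchine:} $\E|\sum_i\xi_iv_i|^p\le C_p(\sum_i|v_i|^2)^{p/2}$ for vectors $v_i$ in a Hilbert space.
\item {\it Kolmogorov:} if $G$ is a continuous process in a normed space, and $\E\|G_t-G_s\|^p\le K|t-s|^2$ on an interval $I$, then $\E\sup_{s,t\in I}\|G_t-G_s\|^p\le C_pK|I|^2$.
\end{itemize}

\begin{lem}\label{L:kill}
Let $f_1,\dots,f_N$ be bounded functions from a time set $I$ to a normed space, and let $z_1,\dots,z_N\in[0,\infty]$. For all $y\ge0$,
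\[
\P\Big(\sup_{t\in I}\Big\|\sum_i\xi_if_i(t)\1_{\{t<z_i\}}\Big\|>y\Big)\le2\,\P\Big(\sup_{t\in I}\Big\|\sum_i\xi_if_i(t)\Big\|>y\Big).
\]
\end{lem}

\begin{proof}
Relabel so that $z_1\ge\dots\ge z_N$. For each $t$, the set $\{i:t<z_i\}$ is an initial segment of $\{1,\dots,N\}$. So the first supremum is at most $\max_k\sup_{t\in I}\|\sum_{i\le k}\xi_if_i(t)\|$. Apply L\'evy's inequality in the space of bounded functions on $I$.
\end{proof}

We always apply this lemma conditionally on the paths and lifetimes, with $z_i=\zeta_i$.

\subsection{Convergence of the evolution operators}

Define $Q^N_{s,t}$ by \eqref{E:Q} with $L^N$ in place of $L$. The next lemma is essentially \cite[Lemma 3.5]{CF}. We include a proof because our coefficients are only measurable.

\begin{lem}\label{L:Q}
For $f\in C(\bar D)$ and $s\le t$, the functions $Q^N_{s,t}f$ and $Q_{s,t}f$ are continuous, and $\|Q^N_{s,t}f-Q_{s,t}f\|\to0$.
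\end{lem}

\begin{proof}
Put $v(s,\cdot):=Q_{s,t}f$ and $v_N(s,\cdot):=Q^N_{s,t}f$. Both are bounded by $\|f\|$. The Markov property and \eqref{E:revuz} give
\[
v(s,x)=P_{t-s}f(x)-\int_s^t\!\int p(r-s,x,y)\,q(r,y)\,v(r,y)\,\nu(dy)\,dr,
\]
and $v_N$ satisfies the same equation with $\nu_N$. Continuity in $x$ follows from \eqref{E:kato} and dominated convergence.

For fixed $r>s$, the functions $p(r-s,x,\cdot)q(r,\cdot)v(r,\cdot)$, $x\in\bar D$, form a compact subset of $C(\bar D)$. Their integrals against $\nu_N-\nu$ therefore tend to $0$ uniformly in $x$. Subtracting the two equations and using \eqref{E:kato}, we see that the bounded function $g(s):=\limsup_N\|v_N(s,\cdot)-v(s,\cdot)\|$ satisfies
\[
g(s)\le C_{t,q}\int_s^t(r-s)^{-1/2}g(r)\,dr .
\]
One iteration and Gronwall's inequality give $g=0$.
\end{proof}

\section{Non-equilibrium fluctuations}

In Subsections \ref{S:max}--\ref{S:sharp} the lifetimes are arbitrary, as in Theorem \ref{T:gen}.

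\subsection{A maximal inequality}\label{S:max}

Let $S_t:=N^{-1/2}\sum_{i\le N}\xi_i\,\delta_{X_i(t)}$ be the symmetrized system without killing.

\begin{thm}\label{T:max}
There is a constant $C$, independent of the initial laws, such that for all $N,n\ge1$ and $T\ge1$,
\begin{equation}\label{E:max1}
\E\sup_{t\le T}|\Pi_nS_t|^2\le CTn .
\end{equation}
If $\mu_0^N\le\kappa m$, then
\begin{equation}\label{E:max2}
\E\sup_{t\le T}\|S_t\|_\B^2\le CT(1+\kappa)^7 .
\end{equation}
Both bounds also hold with $\Y^N$ in place of $S$, for any lifetimes such that the pairs $(X_i,\zeta_i)$ are independent.
\end{thm}

\begin{proof}
The last assertion follows from the first two by symmetrization and Lemma \ref{L:kill}, at the cost of a factor $8$.

Fix $n$, and write $\Phi=\Phi_n$, $G_t=\Pi_nS_t$ and $b=\sqrt{C_0n}$. Let $\pi_s$ be the average of the laws of the $X_i(s)$, and let $\kappa_s\in(0,\infty]$ be the least constant with $\pi_s\le\kappa_sm$. Since $m$ is invariant, $\kappa_s$ is non-increasing. By \eqref{E:basic}, $\kappa_s\le C(s\wedge1)^{-d/2}$. Put
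\[
\theta_s:=\min\{1,\kappa_s/n\}.
\]

{\bf (i) A fixed time.} By \eqref{E:size}, $|G_s|^2\le b^2+U$, where
\[
U:=\frac1N\sum_{i\ne j}\xi_i\xi_j\,\Phi(X_i(s))\cdot\Phi(X_j(s)).
\]
The products $\xi_i\xi_j$, $i<j$, are orthonormal, and the particles are independent. Hence, by \eqref{E:bessel} and \eqref{E:size},
\[
\E U^2\le2\iint\big(\Phi(x)\cdot\Phi(y)\big)^2\,\pi_s(dx)\pi_s(dy)\le2\min\{b^4,\kappa_sC_0b^2\}=2b^4\theta_s .
\]
For $r\ge1$, Chebyshev's inequality gives
\begin{equation}\label{E:fixed}
\P(|G_s|>2rb)\le\P(U>3r^2b^2)\le\theta_sr^{-4}.
\end{equation}

{\bf (ii) A short interval.} Let $p:=4/\beta\ge4$. By the inequalities of Khintchine and Jensen, followed by \eqref{E:inc} and \eqref{E:basic},
\[
\E|G_t-G_u|^p\le\frac CN\sum_i\E|\Phi(X_i(t))-\Phi(X_i(u))|^p\le Cb^p\big(n^{2/d}|t-u|\big)^2 .
\]
So, for every interval $I$, Kolmogorov's inequality gives
\begin{equation}\label{E:osc}
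\E\sup_{u,t\in I}|G_t-G_u|^p\le Cb^p\big(n^{2/d}|I|\big)^2 .
\end{equation}
Let $I\subset[s,\infty)$ be a closed interval of length at most $\theta_sn^{-2/d}$. Using \eqref{E:fixed} at its left endpoint, together with \eqref{E:osc}, we obtain
\[
\P\Big(\sup_I|G|>3rb\Big)\le C\theta_sr^{-4},\qquad r\ge1 .
\]

{\bf (iii) Amplification.} As an element of $C(I,\R^n)$, $G$ is a sum of independent symmetric terms of norm at most $b$. Three applications of \eqref{E:HJ} turn the last bound into
\[
\P\Big(\sup_I|G|>81rb\Big)\le C\theta_s^8r^{-32},\qquad r\ge1 .
\]
Integrating in $r$ gives $\E(\sup_I|G|-81b)_+^2\le Cb^2\theta_s^8$.

{\bf (iv) The whole interval.} Put $s_l:=l\,n^{-2/d}$. The interval $[s_l,s_{l+1}]$ is covered by at most $2/\theta_{s_l}$ intervals of the above kind. Therefore
\begin{equation}\label{E:sum}
\E\Big(\sup_{[0,T]}|G|-81b\Big)_+^2\le Cb^2\sum_{0\le l\le Tn^{2/d}}\theta_{s_l}^7 .
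\end{equation}
We always have $\theta_{s_l}\le C\big((l+1)^{-d/2}+n^{-1}\big)$. So the sum is at most $C+CTn^{2/d-7}\le CT$, which proves \eqref{E:max1}.

If $\mu_0^N\le\kappa m$, then $\theta_{s_l}\le\kappa/n$, and the sum is at most $2T\kappa^7n^{-5}$. Dividing \eqref{E:sum} by $n$ and summing over $n$, we get
\[
\E\Big(\sup_{t\le T}\|S_t\|_\B-81\sqrt{C_0}\Big)_+^2\le CT\kappa^7 .
\]
This proves \eqref{E:max2}.
\end{proof}

\subsection{Convergence for arbitrary lifetimes}\label{S:conv}

We prove the positive statements of Theorem \ref{T:gen}. The bound in Theorem \ref{T:crit}(i) is \eqref{E:max2} if $t_0=0$. If $t_0>0$, apply \eqref{E:max2} to the paths $X_i(t_0+\cdot)$ with lifetimes $(\zeta_i-t_0)_+$. Their initial densities are bounded by \eqref{E:basic}.

Now let $(J,\Z)$ be either $([0,T],\H(w))$ with $w$ summable, or a pair as in Theorem \ref{T:crit}.

\medskip
{\bf (i) High modes.} We have
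\begin{equation}\label{E:tail}
\lim_{K\to\infty}\sup_N\E\sup_{t\in J}\|(I-\Pi_K)\Y^N_t\|_\Z^2=0 .
\end{equation}
In the first case this follows from \eqref{E:abel} and \eqref{E:max1}. In the second it follows from Lemma \ref{L:adm} and the bound just proved.

\medskip
{\bf (ii) Time discretization.} Fix $K$ and write $\Phi=\Phi_K$. Take a partition $u_0<\dots<u_M$ of $J$ with mesh $h$, and put $I_l:=[u_{l-1},u_l)$ and $\eta:=\max_l(F(u_{l-1})-F(u_l-))$. Since $F$ is monotone and right continuous, $h$ and $\eta$ can be made arbitrarily small. With $p=4/\beta$, we claim that
\begin{equation}\label{E:disc}
\limsup_{N\to\infty}\E\max_l\sup_{t\in I_l}\big|\Pi_K(\Y^N_t-\Y^N_{u_{l-1}})\big|\le C_K\big(h^{1/p}+\eta^{1/4}\big).
\end{equation}
After symmetrization, the increment from $u=u_{l-1}$ to $t\in I_l$ is the difference of
\[
N^{-1/2}\sum_i\xi_i\big[\Phi(X_i(t))-\Phi(X_i(u))\big]\1_{\{t<\zeta_i\}}
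\quad\text{and}\quad
N^{-1/2}\sum_i\xi_i\,\Phi(X_i(u))\1_{\{u<\zeta_i\le t\}} .
\]
By Lemma \ref{L:kill} and \eqref{E:osc}, the supremum over $I_l$ of the first expression has $p$-th moment at most $C_K|I_l|^2$. These bounds add up to at most $C_Kh$.

Let $N_l$ be the number of indices $i$ with $u_{l-1}<\zeta_i<u_l$, and put $p_l:=\E N_l/N=F_N(u_{l-1})-F_N(u_l-)$. Given the particles, arrange these indices by increasing lifetime. The second expression is then a partial sum of a fixed Rademacher series with $N_l$ terms. By the inequalities of L\'evy and Khintchine, its supremum over $I_l$ has fourth moment at most
\[
C_K\,\E(N_l/N)^2\le C_K(p_l^2+p_l/N).
\]
Since $\sum_lp_l\le1$, these bounds add up to at most $C_K(\max_lp_l+1/N)$. Now (H2) gives \eqref{E:disc}.

If $F$ is continuous, the same proof gives \eqref{E:disc} with the closed intervals $[u_{l-1},u_l]$.

\medskip
{\bf (iii) Passage to the limit.} By (H1) and Lindeberg's theorem, any finite family of variables $\Y^N_t(\phi_k)$ converges in law to the corresponding family for $\Y$. By \eqref{E:tail} and \eqref{E:disc}, we can choose $K_j\to\infty$ and partitions such that
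\[
\limsup_{N\to\infty}\E\sup_{t\in J}\|\Y^N_t-\Y^{N,j}_t\|_\Z\le2^{-j}.
\]
Here $\Y^{N,j}$ is the step process equal to $\Pi_{K_j}\Y^N_{u_{l-1}}$ on the $l$-th interval of the $j$-th partition, and to $\Pi_{K_j}\Y^N_T$ at $T$. Define $\Y^{(j)}$ from $\Y$ in the same way.

These step processes involve finitely many coordinates and times. So $\Y^{N,j}$ converges in law to $\Y^{(j)}$ in $D(J,\Z)$, and Fatou's lemma gives
\[
\E\sup_{t\in J}\|\Y^{(j)}_t-\Y^{(j+1)}_t\|_\Z\le2^{1-j},\qquad
\E|\Y_t(\phi_k)-\Y^{(j)}_t(\phi_k)|\le C_k2^{-j}.
\]
Thus $\Y^{(j)}$ converges uniformly, almost surely, to an r.c.l.l.\ $\Z$-valued version of $\Y$. By \cite[Theorem 3.2]{Bi}, $\Y^N$ converges in law to this version.

If $F$ is continuous, the closed-interval form of \eqref{E:disc} lets us also arrange that the largest jump of $\Y^{(j)}$ has mean at most $2^{-j}$. The limit is then continuous.\qed

\subsection{Sharpness}\label{S:sharp}

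We prove the negative statements of Theorem \ref{T:gen}. Fix $t>0$ with $F(t)>0$. The sub-probability measure $\P(X_i(t)\in\cdot\,,\ t<\zeta_i)$ has a density bounded by $C(t\wedge1)^{-d/2}$. Apply \eqref{E:bessel} to this density, use \eqref{E:size}, average over $i$, and let $N\to\infty$. This gives
\begin{equation}\label{E:trace}
\sum_{k\le n}\Var\Y_t(\phi_k)\ge c_0F(t)\,n-C_t,\qquad \Var\Big(\sum_{k\le n}a_k\Y_t(\phi_k)\Big)\le C_t\sum_{k\le n}a_k^2 .
\end{equation}
If $G$ is a centered Gaussian vector whose covariance has eigenvalues $s_j$, then for every vector $a$,
\begin{equation}\label{E:laplace}
\E e^{-|G-a|^2/2}\le\prod_j(1+s_j)^{-1/2}\le\Big(1+\sum_js_j\Big)^{-1/2}.
\end{equation}

Suppose $\sum_kw_k=\infty$. Summation by parts in \eqref{E:trace} gives
\[
\sum_{k\le n}w_k\Var\Y_t(\phi_k)\ge c_0F(t)\sum_{k\le n}w_k-C_tw_1\longrightarrow\infty .
\]
By \eqref{E:laplace}, $|\Pi_n\Y_t|_w\to\infty$ in probability, so $|\Y_t|_w=\infty$ a.s. Also, for every $R$,
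\[
\limsup_{N\to\infty}\P(|\Y^N_t|_w\le R)\le\inf_n\P(|\Pi_n\Y_t|_w\le R)=0 .
\]

For $G=\Pi_n\Y_t$, \eqref{E:trace} says that $s_j\le C_t$ and that $\sum_js_j$ grows linearly in $n$. So the product in \eqref{E:laplace} is at most $e^{-c_1n}$ for large $n$, with some $c_1>0$. For every $\mu\in\B$ it follows that
\[
\P(\|\Y_t-\mu\|_\B^2\le c_1)\le\P\big(|\Pi_n(\Y_t-\mu)|^2\le c_1n\big)\le e^{-c_1n/2}\longrightarrow0 .
\]
A compact set $\mathcal K\subset\B$ is covered by finitely many such balls, and it is closed for coordinatewise convergence. Hence $\limsup_N\P(\Y^N_t\in\mathcal K)\le\P(\Y_t\in\mathcal K)=0$. The proof of Theorem \ref{T:gen} is complete.\qed

\subsection{Characterization of $\Y$}\label{S:char}

From now on, Assumptions \ref{A:geo}--\ref{A:init} hold.

\begin{proof}[Proof of Theorems \ref{T:main} and \ref{T:crit}]
Condition on the initial positions and use the Markov property. This shows that $\E[\Y^N_s(f)\Y^N_t(g)]$ is given by \eqref{E:cov} with $Q$, $\mu_0$ and $\Gamma$ replaced by $Q^N$, $\mu^N_0$ and the $N$-th average in Assumption \ref{A:init}. The operators are contractions, and the averages are bilinear forms bounded by $\|f\|\,\|g\|$. So Lemma \ref{L:Q} gives (H1), with limit \eqref{E:cov}.

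Likewise $F_N(t)=\<\mu_0^N,Q^N_{0,t}1\>\to F(t)$. The convergence is locally uniform, because $F_N$ is monotone and $F$ is continuous. Since $F>0$, Theorem \ref{T:gen} gives everything except the Markov property, which is part of the next lemma.
\end{proof}

Let $\F_s:=\sigma(\Y_r(g):r\le s,\ g\in C(\bar D))$, and for $s<t$ put
\[
V_{s,t}(f):=\<\mu_t,f^2\>-\<\mu_s,(Q_{s,t}f)^2\>.
\]

\begin{lem}\label{L:innov}
\begin{enumerate}
\item[(i)] The variable $\Y_t(f)-\Y_s(Q_{s,t}f)$ is independent of $\F_s$ and has variance $V_{s,t}(f)$. In particular $\Y$ is Markov.
\item[(ii)] $\sum_{k\le n}V_{s,t}(\phi_k)\ge c_0nF(t)-C((t-s)\wedge1)^{-d/2}F(s)$.
\item[(iii)] Let $s_1<t_1\le s_2<\dots<t_M$ with $M\ge2$. Suppose $V_{s_l,t_l}(f_l)\ge v>0$ and $\eta_l$ is $\F_{s_l}$-measurable for each $l$. Then
\[
\P\Big(\max_l|\Y_{t_l}(f_l)-\eta_l|\le\sqrt{v\log M}\Big)\le e^{-cM^{1/3}} .
\]
\end{enumerate}
\end{lem}

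\begin{proof}
(i) By \eqref{E:cov} and $Q_{r,s}Q_{s,t}=Q_{r,t}$, the variable is uncorrelated with $\Y_r(g)$ for $r\le s$, and it has the stated variance. Since $\Var\Y_s(g)\le\|g\|^2$, the density statement in Lemma \ref{L:phi} shows that $\Y_s(Q_{s,t}f)$ is a.s.\ a function of the coordinates of $\Y_s$. The Markov property follows.

(ii) The kernel $Q_{s,t}(x,\cdot)$ has mass at most $1$ and density at most $p(t-s,x,\cdot)$. By \eqref{E:bessel}, $|Q_{s,t}\Phi_n|^2\le C((t-s)\wedge1)^{-d/2}$. Now use \eqref{E:size}.

(iii) Given $\F_{s_l}$, the $l$-th variable is Gaussian with variance at least $v$. A shift of the mean away from $0$ can only decrease the probability of a symmetric interval. So the conditional probability that its modulus exceeds $\sqrt{v\log M}$ is at least $cM^{-2/3}$. Condition successively.
\end{proof}

\subsection{Modulus of continuity}

\begin{proof}[Proof of Theorem \ref{T:mod}]
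We use the system (S). Under $\P_{\mu_0}$, the law of $X_s$ is at most $Cm$ for all $s\in J$. Let $\zeta$ be the lifetime of a particle killed by local time. Let $s<t$ be in $J$, with $h=t-s\le1/2$. By \eqref{E:revuz}, $\P_{\mu_0}(s<\zeta\le t)\le Ch$.

\medskip
{\bf (i) Upper bound.} Let $f=\sum_kf_k\phi_k$ be a finite sum. Since $\Gamma(g,g)\le\<\mu_0,g^2\>$, formula \eqref{E:cov} gives
\begin{align}
\E(\Y_t(f)-\Y_s(f))^2&\le\E_{\mu_0}\big(f(X_t)\1_{\{t<\zeta\}}-f(X_s)\1_{\{s<\zeta\}}\big)^2\notag\\
&\le C\sum_k(1\wedge\lambda_kh)f_k^2+\E_{\mu_0}[f(X_s)^2;\ s<\zeta\le t].\label{E:incvar}
\end{align}
Here we used $\E_m(f(X_h)-f(X_0))^2=2\sum_k(1-e^{-\lambda_kh})f_k^2$. By \eqref{E:size} and \eqref{E:abel}, $\sup_x|\delta_x|_{-\alpha}<\infty$. So \eqref{E:incvar} has two consequences for $G:=\Y_t-\Y_s$. First,
\[
\E|G|_{-\alpha}^2\le C\sum_kk^{-2\alpha/d}(1\wedge k^{2/d}h)+Ch\le C\omega_\alpha(h)^2 .
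\]
Second, the weak variance $\varsigma^2:=\sup\{\E\, G(f)^2:\sum_k(1+\lambda_k)^\alpha f_k^2\le1\}$ is at most $Ch^{\alpha\wedge1}$.

The Gaussian concentration and Poincar\'e inequalities \cite[Theorems 5.6 and 3.20]{BLM} state that $|G|_{-\alpha}$ deviates from its mean by more than $y$ with probability at most $2e^{-y^2/2\varsigma^2}$, and that its variance is at most $\varsigma^2$. Divide $J$ into $2^j$ intervals of length $h_j$. By the Borel--Cantelli lemma, almost surely, for all large $j$, each of the $2^j$ increments $G$ satisfies
\begin{equation}\label{E:conc}
\Big|\,|G|_{-\alpha}-\big(\E|G|_{-\alpha}^2\big)^{1/2}\Big|\le C\sqrt{h_j^{\alpha\wedge1}\log(1/h_j)} .
\end{equation}
The right side is $O(\omega_\alpha(h_j))$. It is $o(\omega_\alpha(h_j))$ if $\alpha<d/2+1$, because then $\alpha-d/2<\alpha\wedge1$. Since $\Y$ is continuous and $\sum_{i\ge j}\omega_\alpha(h_i)\le C\omega_\alpha(h_j)$, dyadic chaining gives the upper bound.

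For the lower bound it suffices, by monotonicity, to consider $h=h_j$.

\medskip
{\bf (ii) Lower bound for $\alpha<d/2+1$.} Use Lemma \ref{L:innov}(i) and (ii) with $n=\lceil Kh^{-d/2}\rceil$, where $K$ is large and fixed. This gives
\[
\E|G|_{-\alpha}^2\ge(1+\lambda_n)^{-\alpha}\sum_{k\le n}V_{s,t}(\phi_k)\ge c\,h^{\alpha-d/2}.
\]
Now apply \eqref{E:conc}.

\medskip
{\bf (iii) Lower bound for $\alpha\ge d/2+1$.} Write $\Phi=\Phi_n$. We have $|Q_{s,t}\Phi-P_h\Phi|\le\sqrt{C_0n}\,(1-Q_{s,t}1)$, and so
\[
|Q_{s,t}\Phi|^2\le|P_h\Phi|^2+2C_0n(1-Q_{s,t}1).
\]
Let $n':=\lfloor c_0n/(2C_0)\rfloor$, with $n$ so large that $n'\ge1$. If $2\lambda_nh\le1$, then by \eqref{E:size},
\[
|\Phi|^2-|P_h\Phi|^2\ge h\sum_{k\le n}\lambda_k\phi_k^2\ge h\lambda_{n'}c_0n/2 .
\]
Therefore
\[
\sum_{k\le n}V_{s,t}(\phi_k)\ge\<\mu_t-\mu_s,|\Phi|^2\>+\tfrac12h\lambda_{n'}c_0nF(T)-2C_0n\,(F(s)-F(t)).
\]
Sum this over the $2^j$ intervals $[s,t]$ of length $h=h_j$. The first and last terms telescope, so the total is at least
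\[
n\big[\tfrac12(T-t_0)\lambda_{n'}c_0F(T)-3C_0\big].
\]
Fix $n$ so large that this exceeds $1$.

By Lemma \ref{L:innov}(i) and \eqref{E:incvar}, $V_{s,t}(\phi_k)\le Ch_j$ for each interval and each $k\le n$. Hence, for every large $j$, there is a $k\le n$ such that $V_{s,t}(\phi_k)\ge ch_j$ for at least $c/h_j$ of the intervals. Apply Lemma \ref{L:innov}(iii) to these intervals, with $\eta_l=\Y_{s_l}(\phi_k)$, and then the Borel--Cantelli lemma. Almost surely, for all large $j$, some increment satisfies
\[
|G|_{-\alpha}\ge(1+\lambda_n)^{-\alpha/2}|G(\phi_k)|\ge c\sqrt{h_j\log(1/h_j)} .\qedhere
\]
\end{proof}

\subsection{Unbounded time}\label{S:inf}

\begin{proof}[Proof of Theorem \ref{T:inf}]
{\bf (b) implies (a).} Put $T_j:=\exp(2^j)$, let $N_j$ be the number of particles alive at time $T_j$, and let
\[
B_j:=\sup_{T_j\le t\le T_{j+1}}\Big|N^{-1/2}\sum_i\xi_i\,\delta_{X_i(t)}\1_{\{t<\zeta_i\}}\Big|_w .
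\]
Condition on all the $R_i$ and on the paths up to time $T_j$. Let $W$ be the supremum of $|\sum_{i:\zeta_i>T_j}\xi_i\delta_{X_i(t)}|_w$ over a unit interval in $[T_j,\infty)$. By \eqref{E:max1} and \eqref{E:abel}, $W$ has conditional mean at most $C\sqrt{N_j}$. Changing one pair $(\xi_i,X_i)$ changes $W$ by at most $2\sup_x|\delta_x|_w$. So the bounded differences inequality \cite[Theorem 6.2]{BLM} gives
\[
\P\big(W>(C+y)\sqrt{N_j}\big)\le e^{-cy^2}.
\]
Lemma \ref{L:kill} and a union bound over at most $T_{j+1}$ unit intervals yield
\[
\P\big(B_j>(C+y)\sqrt{N_j/N}\big)\le2T_{j+1}e^{-cy^2}.
\]
Integrating in $y$, and using $N_j\le N$, we find for a suitable $C_1$ that
\[
\E\big(B_j-C_1\sqrt{2^jN_j/N}\big)_+\le Ce^{-2^j}.
\]
The lifetimes are i.i.d., so $N_j/(NF(T_j))$ is a non-negative martingale with mean $1$. Its supremum exceeds $y$ with probability at most $1/y$, so the square root of the supremum has mean at most $2$. By symmetrization,
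\[
\sup_N\E\sup_{t\ge T_{j_0}}|\Y^N_t|_w\le C\sup_{j\ge j_0}\sqrt{F(T_j)\log T_j}+Ce^{-2^{j_0}} .
\]
Under (b), this tends to $0$ as $j_0\to\infty$, which proves (a). The bound passes to $\Y$ by Fatou's lemma, so $\Y_t\to0$ a.s. Convergence in $D([0,\infty],\H(w))$ now follows from Theorem \ref{T:main} and \cite[Theorem 3.2]{Bi}.

\medskip
{\bf (a) implies (b).} By Jensen's inequality, \eqref{E:kato} and \eqref{E:revuz}, $Q_{s,s+1}1\ge c$. Hence $F(s+1)\ge cF(s)$. By Lemma \ref{L:innov}(ii), we can fix $n$ such that for every $s$ some $k\le n$ satisfies $V_{s,s+1}(\phi_k)\ge cF(s)$.

Suppose that $F(t)\log t\ge\eps>0$ for arbitrarily large $t$. For such $t$, apply Lemma \ref{L:innov}(iii) to the intervals $[s,s+1]$ with integer $s\in[t/2,t]$, taking $\eta_l=0$ and $v=cF(t)$. There is $\eta>0$, independent of $t$, such that
\[
\P\Big(\max_s|\Pi_n\Y_{s+1}|_w>\eta\Big)\ge1-e^{-ct^{1/3}} .
\]
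By finite-dimensional convergence, $\liminf_N\P(\sup_{r\ge T}|\Y^N_r|_w>\eta)=1$ for every $T$. So (a) fails.
\end{proof}

\end{document}
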